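\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\newcommand{\A}{{\mathcal A}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\PP}{{\bf P}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Om}{\widetilde{\Omega^1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Der}{Der}
\title{A short proof of the Musta\c t\u a--Schenck formula\\
for locally free arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $\A$ be a locally free central arrangement in $k^{n+1}$, with $k$
any field. Musta\c t\u a and Schenck proved that the Chern polynomial of the
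bundle of logarithmic one forms on $\PP^n$ is the Poincar\'e polynomial of $\A$
modulo $t^{n+1}$. We obtain this from the zero scheme of one tautological
section on $\PP^n\times\PP^n$. Its components are products of linear spaces, one
for each nonzero proper flat, and the Euler derivation forces their
multiplicities to satisfy the M\"obius recursion, up to sign. Terao's
factorization theorem follows as a corollary.
\end{abstract}

\section{Introduction}

If the module of derivations of a hyperplane arrangement is free, then by a
theorem of Terao \cite{t} the degrees of its generators give a factorization of
the Poincar\'e polynomial. Musta\c t\u a and Schenck \cite{ms} extended this to
the locally free arrangements of Yuzvinsky \cite{y}. For these the logarithmic
one forms give a vector bundle on $\PP^n$, and its Chern polynomial takes the
place of the product. Their proof combines the formula of Solomon and Terao
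\cite{st}, a comparison of higher logarithmic modules with exterior powers, and a
limit formula for Chern polynomials deduced from Hirzebruch--Riemann--Roch.

Other approaches are available in characteristic zero. Denham and Schulze
\cite{ds} use complexes of logarithmic forms and a generalized Borel--Serre
formula, and allow certain non-free points. Aluffi \cite{a2} identifies the Chern
class of the logarithmic tangent bundle with the Chern--Schwartz--MacPherson class
of the complement, by applying the graph construction along an embedded
resolution; the latter class is computed in \cite{a1}. Liao \cite{l} proves the
same identity for free divisors with Jacobian ideal of linear type. In a related
direction, Denham, Garrousian and Schulze \cite{dgs} recover the characteristic
polynomial from the class of the variety of critical points of master functions,
by a geometric deletion-restriction argument.

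The proof given here works over every field and has two steps. First, the
logarithmic derivations cut out a subscheme of $\PP(V)\times\PP(V^*)$ whose class
is a top Chern class. This writes the Chern polynomial as
$\sum m_Xt^{\rank X}$, where the multiplicity $m_X$ depends only on the
hyperplanes containing the flat $X$. Second, we apply the same identity to the
free arrangement formed by those hyperplanes and set $t=-1$. The result is the
recursion defining the M\"obius function. No multiplicity has to be computed
directly, and the only tool from intersection theory is the description of a top
Chern class by the zeros of a section.

The subscheme is a projective form of Saito's logarithmic characteristic variety
\cite{sa}, whose multiplicities were considered by Bruce and Roberts \cite{br}.
The closest earlier work is that of Liao, and our first step is a homogeneous
version of the top Chern class computation in \cite[Section 3]{l}. Liao goes on to
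identify the subscheme with a characteristic cycle, by means of the linear type
property and quasi-symmetric blow-ups. Our second step replaces this, together
with the theory of Chern--Schwartz--MacPherson classes. The idea of recognizing
the M\"obius function from locality and a vanishing due to the Euler derivation
comes from Solomon and Terao \cite{st}, who apply it to Hilbert series; see also
the local-global formula of Abe, Terao and Wakefield \cite{atw}. We have not found
its application to these multiplicities in the literature. None of the results
just described is used below.

\section{Hyperplane Arrangements}

Let $k$ be a field, $V=k^{n+1}$ with $n\geq1$, and
$S={\rm Sym}(V^*)=k[x_0,\ldots,x_n]$. An arrangement $\A$ is a finite set of
hyperplanes through the origin of $V$; we do not require it to be essential.
Choose an equation $l_H$ for each $H\in\A$, and let $Q=\prod l_H$. The
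intersections of members of $\A$, including $V$, are the {\it flats}. They form
the lattice $L_\A$, in which $Y\leq X$ means $Y\supseteq X$ and the rank is the
codimension. For a flat $X$ put $\A_X=\{H\in\A\mid H\supseteq X\}$. The flats of
$\A_X$ are the $Y\leq X$, and for these $(\A_X)_Y=\A_Y$.

\begin{defn}
The M\"obius function of $L_\A$ is determined by $\mu(V)=1$ and
$\sum_{Y\leq X}\mu(Y)=0$ for $X\neq V$. The Poincar\'e polynomial is
$$\pi(\A,t)=\sum_{X\in L_\A}\mu(X)(-t)^{\rank X}.$$
\end{defn}

\begin{defn}
The modules of logarithmic derivations and one forms are
\begin{align*}
D(\A)&=\{\theta\in\Der_kS\mid\theta(l_H)\in(l_H)\text{ for all }H\in\A\},\\
\Omega^1(\A)&=\{\omega\in Q^{-1}\Omega^1_S\mid Q\,d\omega\in\Omega^2_S\}.
\end{align*}
As in \cite{ms}, they are graded so that $\partial_i=\partial/\partial x_i$ and
$dx_i$ have degree zero. The arrangement is {\it free}, with {\it exponents}
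$d_0,\ldots,d_n$, if $D(\A)\simeq\bigoplus S(-d_i)$. It is {\it locally free} if
$\A_X$ is free for every flat $X\neq0$.
\end{defn}

We write $\widetilde D(\A)$ and $\Om(\A)$ for the associated sheaves on
$\PP^n=\PP(V)$, the space of lines in $V$. The Chern polynomial of a bundle $\E$
on $\PP^n$ is $c_t(\E)=\sum c_i(\E)t^i\in\Z[t]/(t^{n+1})$. Both modules commute
with extension of $k$, and such an extension does not affect the lattice,
freeness, local freeness of sheaves, or the integers $c_i$. We therefore assume
that $k$ is algebraically closed.

Two textbook facts will be needed.

\noindent{\bf (A)} {\it The graded modules $D(\A)$ and $\Omega^1(\A)$ are dual to
each other} \cite[Theorem 4.75]{ot}. We recall why this holds in any
characteristic. A form $\omega$ is logarithmic exactly when $Q\omega$ and
$dQ\wedge\omega$ are polynomial. Thus both modules are defined by divisibility
conditions, and are the intersections of their localizations at primes of height
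one. At $(l_H)$, in coordinates with $x_0=l_H$, they have the dual bases
$x_0\partial_0,\partial_1,\ldots,\partial_n$ and $dx_0/x_0,dx_1,\ldots,dx_n$. At
the other primes of height one they have the dual bases $\partial_i$ and $dx_i$.

\noindent{\bf (B)} {\it Suppose that a section of a rank $r$ bundle on a smooth
variety has a zero scheme $Z$ which is empty or of pure codimension $r$. Then the
top Chern class of the bundle is $\sum_W m_W[W]$, where $W$ runs over the
irreducible components of $Z$ and the multiplicity $m_W$ is the length of
$\OO_{Z,W}$} \cite[Proposition 14.1]{fu}.

Our goal is the main theorem of \cite{ms}:

\begin{mainthm}
If $\A$ is locally free, or equivalently if $\Om(\A)$ is a vector bundle, then
$c_t(\Om(\A))$ is the class of $\pi(\A,t)$ in $\Z[t]/(t^{n+1})$.
\end{mainthm}

\section{Locally Free Arrangements}

The observations in this section are standard; we prove them to keep the
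argument self-contained. For a flat $X$, let $f_X$ be the product of the $l_H$
with $H\notin\A_X$. For $p\in V$, let $X(p)$ be the smallest flat containing $p$,
so that $f_{X(p)}(p)\neq0$. The value of a derivation $\theta$ at $p$ is the
vector $\theta|_p\in V$ with coordinates $\theta(x_i)(p)$, and $\partial_v$ is the
constant derivation with value $v$.

\begin{lem}\label{local}
Let $\A$ be any arrangement, $X$ a flat and $p\in V$.
\begin{enumerate}
\item $D(\A)$ and $D(\A_X)$ become equal after inverting $f_X$.
\item $\{\theta|_p\mid\theta\in D(\A)\}=X(p)$.
\item Suppose that $\A_X$ is free. If $X\neq0$, then $0$ is one of its exponents.
If $X\neq V$, then $1$ is one of its exponents.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion follows from $f_XD(\A_X)\subseteq D(\A)\subseteq D(\A_X)$.

If $\theta\in D(\A)$ and $p\in H$, then $l_H(\theta|_p)=\theta(l_H)(p)=0$. Hence
$\theta|_p\in X(p)$. Conversely, for $v\in X(p)$ the derivation
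$f_{X(p)}\partial_v$ lies in $D(\A)$, and its value at $p$ is a nonzero multiple
of $v$. This proves the second assertion.

For $0\neq v\in X$, the derivation $\partial_v\in D(\A_X)$ has degree zero. The
exponents are nonnegative, so one of them is $0$. For $H\in\A_X$, the $S$-linear
map $D(\A_X)\to S$, $\theta\mapsto\theta(l_H)/l_H$, lowers degrees by one and
sends the Euler derivation $\sum x_i\partial_i$ to $1$. Some member of a
homogeneous basis must therefore map to a nonzero constant, and it has degree one.
\end{proof}

\begin{lem}\label{bundle}
$\A$ is locally free if and only if $\Om(\A)$ is a vector bundle.
\end{lem}

\begin{proof}
By (A), the second condition says that $D(\A)$ is locally free on
$V\setminus\{0\}$. Near $p\neq0$ this module agrees with $D(\A_{X(p)})$, which is
free if $\A$ is locally free. For the converse, given a flat $X\neq0$, choose
$0\neq p\in X$ with $f_X(p)\neq0$. Then $D(\A_X)$ is locally free at $p$.
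Translation by $p$ preserves $\A_X$, so $D(\A_X)$ is locally free at the origin.
Being graded, it is free.
\end{proof}

\section{Chern classes and conormal spaces}

Let $y_0,\ldots,y_n$ be the coordinates on $V^*$ dual to $x_0,\ldots,x_n$. We
define $Z(\A)\subseteq\PP(V)\times\PP(V^*)$ to be the subscheme cut out by the
bihomogeneous polynomials
$$\sigma(\theta)=\sum_{i=0}^n\theta(x_i)\,y_i,\qquad
\theta\in D(\A)\text{ homogeneous}.$$
For a flat $X\neq0,V$, let $X^\perp\subset V^*$ be its annihilator and put
$Z_X=\PP(X)\times\PP(X^\perp)$. The two factors have codimensions $\rank X$ and
$n+1-\rank X$, so every $Z_X$ has codimension $n+1$.

\begin{lem}\label{components}
The irreducible components of $Z(\A)$ are the $Z_X$, for the flats $X\neq0,V$.
The multiplicity $m_X(\A)$ of $Z_X$ in $Z(\A)$ satisfies $m_X(\A)=m_X(\A_X)$.
\end{lem}

\begin{proof}
The value of $\sigma(\theta)$ at $(p,\alpha)$ is $\alpha(\theta|_p)$. By
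Lemma~\ref{local}(2), the point $([p],[\alpha])$ lies in $Z(\A)$ if and only if
$\alpha$ vanishes on $X(p)$, that is, on some flat containing $p$. So $Z(\A)$ is
the union of the $Z_X$, which are distinct, irreducible and of the same
dimension. By Lemma~\ref{local}(1), the schemes $Z(\A)$ and $Z(\A_X)$ coincide on
the open set $f_X\neq0$, and this set meets $Z_X$.
\end{proof}

We also set $m_V(\A)=1$.

\begin{prop}\label{chern}
If $\E=\Om(\A)$ is a vector bundle, then
$$c_t(\E)=\sum_{X\in L_\A,\ X\neq0}m_X(\A)\,t^{\rank X}.$$
\end{prop}

\begin{proof}
Denote the projections of $\PP(V)\times\PP(V^*)$ by $q_1,q_2$, and the pullbacks
of the two hyperplane classes by $h,u$. The map $\sigma$ is $S$-linear, preserves
the degree in $x$, and takes values of degree one in $y$. It therefore defines a
morphism $q_1^*\widetilde D(\A)\to q_2^*\OO(1)$. By (A), this is a section of the
rank $n+1$ bundle $q_1^*\E\otimes q_2^*\OO(1)$, and its zero scheme is $Z(\A)$.
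Lemma~\ref{components} allows us to apply (B). Expanding the top Chern class of
the tensor product, and using $h^{n+1}=u^{n+1}=0$, we get
$$\sum_{i=1}^nc_i(\E)\,h^iu^{n+1-i}
=\sum_{X\neq0,V}m_X(\A)\,h^{\rank X}u^{n+1-\rank X}.$$
The monomials $h^iu^{n+1-i}$ with $1\leq i\leq n$ are linearly independent in the
Chow ring $\Z[h,u]/(h^{n+1},u^{n+1})$. Comparing their coefficients gives the
formula in positive degrees, and both constant terms are $1$.
\end{proof}

\section{The Poincar\'e Polynomial}

It remains to identify the multiplicities. We do this by applying
Proposition~\ref{chern} to each $\A_X$, regarded as an arrangement in the same
space $V$.

\begin{thm}\label{main}
Let $\A$ be locally free. Then $m_X(\A)=(-1)^{\rank X}\mu(X)$ for every flat
$X\neq0$, and
$$c_t(\Om(\A))\equiv\pi(\A,t)\pmod{t^{n+1}}.$$
\end{thm}

\begin{proof}
Write $m_X=m_X(\A)$. Fix a flat $X\neq0,V$ and let $d_0,\ldots,d_n$ be the
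exponents of $\A_X$, so that $\Om(\A_X)\simeq\bigoplus\OO(d_i)$. For $Y\leq X$ we
have $m_Y(\A_X)=m_Y(\A_Y)=m_Y$ by Lemma~\ref{components}.
Proposition~\ref{chern} for $\A_X$ thus reads
$$\prod_{i=0}^n(1+d_it)\equiv\sum_{Y\leq X}m_Y\,t^{\rank Y}\pmod{t^{n+1}}.$$
By Lemma~\ref{local}(3), one exponent is $0$ and another is $1$. Because of the
first, the left side has degree at most $n$. So does the right side, and the
congruence is an equality in $\Z[t]$. Because of the second, setting $t=-1$ gives
$$\sum_{Y\leq X}(-1)^{\rank Y}m_Y=0.$$
Together with $m_V=1$, this is the recursion defining $\mu$. Hence
$(-1)^{\rank X}m_X=\mu(X)$ for all $X\neq0$, by induction on the rank.

By Lemma~\ref{bundle}, Proposition~\ref{chern} also applies to $\A$, and it gives
$$c_t(\Om(\A))=\sum_{X\neq0}\mu(X)(-t)^{\rank X}.$$
The only term of $\pi(\A,t)$ which may be missing is the one for $X=0$, and it
has degree $n+1$.
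\end{proof}

For nonempty $\A$, the M\"obius recursion at the maximal element of $L_\A$ says
that $\pi(\A,-1)=0$. This recovers the coefficient lost in the truncation, and we
obtain two known consequences. The first is stated in \cite{ms} when
${\rm char}\,k$ does not divide $|\A|$.

\begin{cor}
Let $\A$ be nonempty and locally free, and let $\Omega^1_0\subset\Omega^1(\A)$ be
the kernel of contraction with the Euler derivation. Regarding the Chern
polynomial as a polynomial of degree at most $n$, we have
$$\pi(\A,t)=(1+t)\,c_t(\widetilde{\Omega^1_0}).$$
\end{cor}

\begin{proof}
The contraction sends $dl_H/l_H$ to $1$, so
$\Omega^1(\A)\simeq\Omega^1_0\oplus S(1)$. By Theorem~\ref{main}, the two sides
differ by an integer multiple of $t^{n+1}$. Both vanish at $t=-1$, so they are
equal.
\end{proof}

\begin{cor}[Terao \cite{t}]
If $\A$ is free with exponents $d_0,\ldots,d_n$, then
$\pi(\A,t)=\prod(1+d_it)$.
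\end{cor}

\begin{proof}
We may assume that $\A$ is nonempty. It is locally free by Lemma~\ref{bundle}, so
the two sides differ by an integer multiple of $t^{n+1}$. By
Lemma~\ref{local}(3), applied to the maximal element of $L_\A$, some $d_i$ equals
$1$. Again both sides vanish at $t=-1$.
\end{proof}

\begin{exm}
Take three concurrent lines in $\PP^2$, with $Q=x_0x_1(x_0+x_1)$. The derivations
$\partial_2$, $x_0\partial_0+x_1\partial_1$ and $x_1(x_0+x_1)\partial_1$ form a
basis of $D(\A)$, so $Z(\A)$ has equations
$$y_2=x_0y_0+x_1y_1=x_1(x_0+x_1)y_1=0.$$
Each line contributes a component of multiplicity one. The triple point
contributes the component $x_0=x_1=y_2=0$. At its generic point we may eliminate
$x_0$ and $y_2$, and the remaining equation is $x_1^2$ times a unit, so the
multiplicity is two. Proposition~\ref{chern} gives $c_t=1+3t+2t^2$, which is both
$\pi(\A,t)$ and the Chern polynomial of $\OO\oplus\OO(1)\oplus\OO(2)$.
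\end{exm}

\begin{thebibliography}{99}

\bibitem{atw} T.~Abe, H.~Terao, M.~Wakefield,
{\em The characteristic polynomial of a multiarrangement},
Adv. Math. \textbf{215} (2007), 825--838.

\bibitem{a2} P.~Aluffi,
{\em Chern classes of free hypersurface arrangements},
J. Singul. \textbf{5} (2012), 19--32.

\bibitem{a1} P.~Aluffi,
{\em Grothendieck classes and Chern classes of hyperplane arrangements},
Int. Math. Res. Not. (2013), 1873--1900.

\bibitem{br} J.~W.~Bruce, R.~M.~Roberts,
{\em Critical points of functions on analytic varieties},
Topology \textbf{27} (1988), 57--90.

\bibitem{dgs} G.~Denham, M.~Garrousian, M.~Schulze,
{\em A geometric deletion-restriction formula},
Adv. Math. \textbf{230} (2012), 1979--1994.

\bibitem{ds} G.~Denham, M.~Schulze,
{\em Complexes, duality and Chern classes of logarithmic forms along hyperplane
arrangements},
Adv. Stud. Pure Math. \textbf{62} (2012), 27--57.

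\bibitem{fu} W.~Fulton,
{\em Intersection Theory}, Springer-Verlag, 1984.

\bibitem{l} X.~Liao,
{\em Chern classes of logarithmic derivations for free divisors with Jacobian
ideal of linear type},
J. Math. Soc. Japan \textbf{70} (2018), 975--988; arXiv:1210.6079.

\bibitem{ms} M.~Musta\c t\u a, H.~Schenck,
{\em The module of logarithmic $p$-forms of a locally free arrangement},
J. Algebra \textbf{241} (2001), 699--719; arXiv:math/0001177.

\bibitem{ot} P.~Orlik, H.~Terao,
{\em Arrangements of Hyperplanes}, Springer-Verlag, 1992.

\bibitem{sa} K.~Saito,
{\em Theory of logarithmic differential forms and logarithmic vector fields},
J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{27} (1980), 265--291.

\bibitem{st} L.~Solomon, H.~Terao,
{\em A formula for the characteristic polynomial of an arrangement},
Adv. Math. \textbf{64} (1987), 305--325.

\bibitem{t} H.~Terao,
{\em Generalized exponents of a free arrangement of hyperplanes and
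Shepherd--Todd--Brieskorn formula},
Invent. Math. \textbf{63} (1981), 159--179.

\bibitem{y} S.~Yuzvinsky,
{\em Free and locally free arrangements with a given intersection lattice},
Proc. Amer. Math. Soc. \textbf{118} (1993), 745--752.

\end{thebibliography}

\end{document}
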